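\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\DK}{\mathsf{K}}
\newcommand{\rZ}{\widetilde{\Z}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
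\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The Hochschild cohomology groups of Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Hochschild cohomology groups of the Schur algebra $S_R(n,r)$, for all $n\ge r$ and every commutative ring $R$. We also compute the stable cohomology of $\GL_n$ with coefficients in the divided powers of all Frobenius twists of the adjoint representation.
\end{abstract}

\section*{Introduction}

The modules over the Schur algebra $S_R(n,r)$ are the polynomial representations of $\GL_n$ of degree $r$ (see~\cite{green}). For $n\ge r$ they form a category that does not depend on $n$, the category of strict polynomial functors of degree $r$. Its Hochschild cohomology controls its deformations and is one of its basic derived invariants.

This cohomology has been computed in a few cases. De la Pe\~na and Xi~\cite{px} treated the blocks of finite representation type, and Miemietz and Turner~\cite{mt} the polynomial representations of $\GL_2$. In a range of low degrees, Fang and Miyachi~\cite{fm} identified it with the Hochschild cohomology of the symmetric group. Totaro's formula for the global dimension~\cite{totaro} bounds the degrees in which it can be non-zero. As far as we know, the groups have not been determined for general $r$ in any positive characteristic.

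The same problem arises in rational cohomology. Over a field, the Hochschild cohomology of $S(n,r)$ is $H^*(\GL_n,\Gamma^r\gl_n)$, where $\Gamma^r$ is the $r$-th divided power. The twisted groups $H^*(\GL_n,\Gamma^r(\gl_n^{(s)}))$ contain, for $s=1$, the universal classes of Touz\'e~\cite{touze10}, on which the finite generation theorem of~\cite{tvdk} rests. Franjou and Friedlander~\cite{ff} began the calculation of such groups and carried it out for small $r$. Touz\'e~\cite{touze07} settled the case of symmetric powers. For divided powers, Cha\l upnik~\cite{chalupnik} and Touz\'e~\cite{touze13} reduced the twisted groups to untwisted ones, and these remained to be computed.

In this paper we solve both problems in the stable range. For each $d\ge1$ we write down a wedge $Y_d$ of one sphere and some Moore spaces. Theorem~\ref{main} then gives, for $n\ge r$,
\begin{equation}\label{eq:intro}
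\HH^i\bigl(S_R(n,r)\bigr)\;\cong\bigoplus_{m_1+2m_2+\dots=r}\rH_{2r-i}\Bigl(\bigwedge_{d\ge1}Y_d^{\wedge m_d}/\Sigma_{m_d};\,R\Bigr).
\end{equation}
The homology on the right is known from Cartan's work. Over a field we obtain a product formula for the dimensions (Theorem~\ref{series}), also for each block separately (Corollary~\ref{blocks}). Theorem~\ref{twisted} gives the corresponding formula for $H^*(\GL_n,\Gamma^r(\gl_n^{(s)}))$.

Our first step has a parallel in the work of Santana and Yudin~\cite{sy}. They build a finite resolution over $\Z$ from a bar construction, and prove that it stays exact under induction by combining a vanishing theorem of Kempf type over fields with the Universal Coefficient Theorem. We use the same combination for a different bar resolution, of the Schur algebra itself, regarded as a bimodule, with conjugation invariants in place of induction. The result is a complex of invariants of matrices. The new step is to compute its homology. We express it through Witt vectors, split it into two-term pieces, and show that each piece can be replaced by its linear part.

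Several ingredients come from elsewhere. Bar constructions of symmetric and exterior algebras were used to compute extensions of polynomial representations by Akin~\cite{akin}, Totaro~\cite{totaro} and Touz\'e~\cite{touze14}. The generators for the invariants of matrices are due to Donkin~\cite{donkin92}. Witt vectors indexed by cyclic words appear in~\cite{kaledin} and~\cite{dknp}. In characteristic zero, the stable homology of complexes of matrix invariants was described by Berest and Ramadoss~\cite{br}. We do not determine the cup product, and we give no closed formula for $n<r$.

Section~\ref{comb} fixes notation and defines the spaces that occur in the answer. Sections~\ref{schur} and~\ref{bar} reduce the problem to invariants of matrices, and Section~\ref{witt} rewrites these in terms of Witt vectors. Section~\ref{neck} contains the splitting, and Section~\ref{mainsec} the main theorem. Sections~\ref{fields} and~\ref{twists} give the consequences over fields. An appendix records the homology of symmetric powers of spheres.

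\section{Combinatorics}\label{comb}

Here we introduce necklaces and attach a space to each of them. Throughout, $R$ is a commutative ring, $\K$ is an algebraically closed field, and $E$ is a finite set. Elements $\alpha$ of $\N_0^E$ are called \emph{weights}, and $|\alpha|=\sum_e\alpha_e$.

A \emph{necklace} $v$ in $E$ is an orbit of the cyclic group $C_L$ on the words of length $L\ge1$ in $E$. We write:
\begin{itemize}
\item $|v|=L$ for its length;
\item $\wt(v)\in\N_0^E$ for the weight that counts its letters;
\item $d(v)$ for the order of the stabilizer in $C_L$ of a word in $v$;
\item $v^e$ for the necklace obtained by repeating such a word $e$ times.
\end{itemize}
Let $p$ be a prime. We call $u$ \emph{$p$-reduced} if $p\nmid d(u)$. Every necklace is uniquely of the form $v=u^{p^b}$ with $u$ $p$-reduced, and then $p^b$ is the $p$-part of $d(v)$.

For $1\le t<|v|$ put
\[
\nu(v,t)=\prod_{p}p^{c_p(v,t)},\qquad c_p(v,t)=\#\{\,e\ge1\mid p^e\text{ divides }d(v),\ p^et\ge|v|\,\}.
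\]
If $v=u^{p^b}$ as above, the substitution $j=b-e$ gives
\begin{equation}\label{eq:cp}
c_p(v,t)=\#\{\,j\ge0\mid p^j|u|\le t\,\}.
\end{equation}

For a pointed space $Y$ let $\SP^mY=Y^{\wedge m}/\Sigma_m$, with $\SP^0Y=S^0$.

\begin{definition}\label{spaces}
For a necklace $v$ and a weight $\alpha$ set
\[
Y_v=S^{2|v|}\vee\bigvee_{t=1}^{|v|-1}\bigl(S^{2t}\cup_{\nu(v,t)}e^{2t+1}\bigr),\qquad
Y(\alpha)=\bigvee_{(m_v)}\ \bigwedge_v\SP^{m_v}Y_v .
\]
The cell $e^{2t+1}$ is attached by a map of degree $\nu(v,t)$. The last wedge runs over all families of integers $m_v\ge0$ with $\sum_vm_v\wt(v)=\alpha$.
\end{definition}

If $E$ has one element, there is one necklace of each length $d$, and for it $d(v)=d$. The corresponding space is the $Y_d$ of~\eqref{eq:intro}.

For a pointed set $X$ let $X^\circ$ be the complement of the base point, and let $\rZ[X]$ be the free abelian group on $X^\circ$, regarded as a functor of $X$. For a pointed simplicial set $Y$ we have $\Sym^m\rZ[Y]=\rZ[\SP^mY]$. Choose finite simplicial models for the $Y_v$ and give $\rZ[Y_v]$ the weight $\wt(v)$. Then
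\begin{equation}\label{eq:symY}
\Sym\Bigl(\bigoplus_v\rZ[Y_v]\Bigr)_\alpha=\rZ[Y(\alpha)].
\end{equation}

We write $\DK$ for the Dold--Kan functor from chain complexes to simplicial modules. It takes chain homotopies to simplicial homotopies, and these are preserved by any functor applied degreewise, additive or not~\cite{dold}.

\section{The Schur algebra and its bimodules}\label{schur}

This section provides a supply of bimodules without higher Hochschild cohomology. Let $M=\End(\Z^n)$ and $G=\GL_n$. The integral Schur algebra is
\[
S=\End_{\Sigma_r}\bigl((\Z^n)^{\otimes r}\bigr)=(M^{\otimes r})^{\Sigma_r}=\Gamma^rM,
\]
and $S_R=S_R(n,r)=S\otimes R$. If $F$ is a free abelian group of finite rank, $S$ acts on both sides of $(M\otimes F)^{\otimes r}$ and commutes with $\Sigma_r$. Hence $\Gamma^r(M\otimes F)$ and $\Sym^r(M\otimes F)$ are $S$-bimodules. In particular,
\[
\Gamma^r(M\otimes\Z^E)=\bigoplus_{|\alpha|=r}\Gamma^\alpha M,\qquad\text{where }\Gamma^\alpha M=\bigotimes_{e\in E}\Gamma^{\alpha_e}M .
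\]
The group $G$ acts on an $S_\K$-bimodule by conjugation with the elements $g^{\otimes r}$.

We use three standard facts on good filtrations over $\K$. A $G$-module with a good filtration has no higher cohomology; this is a consequence of Kempf's theorem~\cite[II.4.13]{jantzen}. Tensor products of such modules have good filtrations~\cite[II.4.21]{jantzen}. Finally, the symmetric powers of $\K^n$, of its dual and of $\gl_n=M\otimes\K$ have good filtrations, the last by the Cauchy formula~\cite{abw}.

The next statement is well known (cf.~\cite{ff}).

\begin{proposition}\label{compare}
For every finite-dimensional $S_\K$-bimodule $N$ we have $\HH^*(S_\K,N)\cong H^*(G,N)$.
\end{proposition}
\begin{proof}
The elements $g^{\otimes r}$ span $S_\K$, so the two $\delta$-functors agree in degree zero. Every $N$ embeds in a sum of copies of the injective bimodule $S_\K^*\otimes S_\K^*$. As a $G$-module this is a sum of tensor products of symmetric powers of $\K^n$ and of its dual, so it has no higher cohomology. Hence both $\delta$-functors are universal.
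\end{proof}

For an $S$-bimodule $N$ that is free over $\Z$, let $N^G$ be the set of elements of $N$ that are invariant in $N\otimes\Q$. Thus $N^G=\HH^0(S,N)$.

\begin{proposition}\label{acyclic}
Let $N$ be a direct summand of the bimodule $\Sym^r(M\otimes F)$. Then $\HH^0(S_R,N\otimes R)=N^G\otimes R$, and $\HH^i(S_R,N\otimes R)=0$ for $i>0$.
\end{proposition}
\begin{proof}
The Hochschild complex $\mathbb X$ of $N$ consists of free abelian groups of finite rank, and $\mathbb X\otimes R$ is the Hochschild complex of $N\otimes R$. Let $i>0$. As $N\otimes\K$ is a summand of a module with a good filtration, Proposition~\ref{compare} gives $H^i(\mathbb X\otimes\K)=0$. By the Universal Coefficient Theorem, $H^i(\mathbb X)\otimes\K=0$. This holds in every characteristic and $H^i(\mathbb X)$ is finitely generated, so $H^i(\mathbb X)=0$. Therefore $0\to N^G\to\mathbb X$ is an exact complex of free abelian groups. It splits, and so it stays exact after tensoring with $R$.
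\end{proof}

\section{The bar resolution}\label{bar}

We now resolve the bimodules $\Gamma^\alpha M$ by those of Proposition~\ref{acyclic}. Let $S^2=\Delta^2/\partial\Delta^2$, and let
\[
\mathbf X=\bigvee_{e\in E}S^2 .
\]
Every simplex other than the base point has a label in $E$, which a simplicial operator preserves unless it sends the simplex to the base point. So the simplicial ring $\Sym(M\otimes\rZ[\mathbf X])$ is graded by weights. It is the simplicial form of the twofold reduced bar construction on $\Sym(M\otimes\Z^E)$. Let $B_*(\alpha)$ be the normalized complex of its component of weight $\alpha$, where $|\alpha|=r$.

\begin{proposition}\label{resolution}
There is an exact sequence of $S$-bimodules
\[
0\to\Gamma^\alpha M\to B_{2r}(\alpha)\to B_{2r-1}(\alpha)\to\dots\to B_0(\alpha)\to0,
\]
which splits as a sequence of abelian groups.
\end{proposition}
\begin{proof}
The simplicial group $\Sym^r(M\otimes\rZ[\mathbf X])$ is a quotient of $M^{\otimes r}\otimes\rZ[\mathbf X^{\wedge r}]$, so $B_q(\alpha)=0$ for $q>2r$. We use the d\'ecalage theorem~\cite[I.4.3.2.1]{illusie}: for $F$ free of finite rank, $\pi_*\Sym^r(F\otimes\rZ[S^2])$ is concentrated in degree $2r$, where it is naturally isomorphic to $\Gamma^rF$. Take $F=M\otimes\Z^E$. By naturality, the isomorphism preserves weights and commutes with left and right multiplication by $g^{\otimes r}$ for every $g\in M$. These elements span $S_\Q$ and all the groups are torsion-free, so it is a map of bimodules. The sequence splits because it is a bounded exact complex of free abelian groups.
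\end{proof}

For a finite pointed set $X$ put $A_n(X)=\Sym(M\otimes\rZ[X])^G$. Each $B_q(\alpha)$ is a direct summand of $\Sym^r(M\otimes\rZ[\mathbf X_q])$. So Propositions~\ref{acyclic} and~\ref{resolution} give the following, for all $n$.

\begin{corollary}\label{reduction}
If $|\alpha|=r$, then $\HH^i(S_R,\Gamma^\alpha M\otimes R)\cong\pi_{2r-i}\bigl(A_n(\mathbf X)_\alpha\otimes R\bigr)$.
\end{corollary}

\section{Invariants of matrices and Witt vectors}\label{witt}

In this section we describe the functor $A_n$ in degrees at most $n$, after localizing at a prime.

By means of the trace form, $\Sym(M\otimes\rZ[X])$ is the ring generated by the entries of generic $n\times n$ matrices $U_x$, $x\in X^\circ$. A pointed map $f$ sends $U_x$ to $U_{f(x)}$, where the base point is assigned the zero matrix. Let $\Lambda$ be the ring of symmetric functions over $\Z$. For a necklace $v$ in $X^\circ$ and $h\in\Lambda$, let $h(U_v)\in A_n(X)$ be the value of $h$ on the eigenvalues of the product of matrices given by a word in $v$. It does not depend on the word.

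\begin{theorem}\label{invariants}
\begin{enumerate}
\item[(a)] \textup{(Donkin~\cite{donkin92})} The ring $A_n(X)$ is generated by the elements $h(U_v)$.
\item[(b)] \textup{(Procesi~\cite{procesi}, Razmyslov~\cite{razmyslov})} The monomials of degree at most $n$ in the traces $\tr U_v$, where $v$ runs over the necklaces in $X^\circ$, are linearly independent.
\end{enumerate}
\end{theorem}

We recall some properties of $\Lambda$ (see~\cite{hazewinkel}). It is a Hopf algebra in which the power sums $g_j$ are primitive. The Adams operations $\psi_m\colon g_j\mapsto g_{mj}$ are Hopf endomorphisms, and $(\psi_mh)(U_v)=h(U_{v^m})$. Moreover $\Lambda=\Z[w_1,w_2,\dots]$, where the $w_i$ are defined by $g_j=\sum_{i\mid j}i\,w_i^{j/i}$. Modulo decomposable elements $g_j\equiv jw_j$, and so
\begin{equation}\label{eq:adams}
\psi_mw_j\equiv m\,w_{mj}.
\end{equation}

Until the end of Section~\ref{mainsec}, $p$ is a prime and $\cO=\Z_{(p)}$. The subalgebra
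\[
H=\cO[w_1,w_p,w_{p^2},\dots]=(\Lambda\otimes\cO)\cap\Q[g_1,g_p,g_{p^2},\dots]
\]
is stable under the coproduct and under $\psi_p$. It represents the additive group $W$ of $p$-typical Witt vectors. Multiplication by an integer prime to $p$ is an automorphism of $W$, since it is invertible on the indecomposables of $H$. Hence the polynomial ring $\cD=\cO[\psi]$ acts on $W$, with $\psi$ acting through $\psi_p$.

By a \emph{weighted module} we mean a free $\cD$-module graded by non-zero weights, on which $\psi$ multiplies weights by $p$, with a homogeneous basis that has finitely many elements of each weight. Maps of weighted modules are required to preserve weights.

\begin{definition}
For a weighted module $F$, let $\bH(F)$ be the commutative $\cO$-algebra representing the functor $B\mapsto\Hom_\cD(F,W(B))$.
\end{definition}

Evaluation at $c\in F$ gives an algebra map $H\to\bH(F)$, which we write $h\mapsto h(c)$. It satisfies $h(\psi c)=(\psi_ph)(c)$. The algebra $\bH(F)$ is the polynomial ring on the elements $w_{p^j}(c)$, with $j\ge0$ and $c$ in a homogeneous basis. We give $w_{p^j}(c)$ the weight $p^j\wt(c)$. Then $\bH$ is a functor to algebras graded by weights. It takes direct sums to tensor products, and pushouts of $\cD$-modules in which all four terms are weighted modules to pushouts of algebras.

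Let $Q(F)$ be the module of indecomposables of $\bH(F)$. The functor $Q$ is additive, and by~\eqref{eq:adams}, for $\gamma\in\cO$ and $\varepsilon\ge0$,
\begin{equation}\label{eq:Q}
w_{p^j}(\gamma\psi^\varepsilon c)=\gamma p^\varepsilon\,w_{p^{j+\varepsilon}}(c)\quad\text{in }Q(F).
\end{equation}

Let $C(X)$ be the free $\cO$-module on the necklaces in $X^\circ$, with $\psi v=v^p$. It is free over $\cD$ on the $p$-reduced necklaces. It is a functor of $X$, a necklace being sent to zero when one of its letters is sent to the base point. For $X=\mathbf X_q$ the labels make it a weighted module.

\begin{proposition}\label{wittmodel}
If $|\alpha|\le n$, then $A_n(\mathbf X)_\alpha\otimes\cO\cong\bH(C(\mathbf X))_\alpha$ as simplicial $\cO$-modules.
\end{proposition}
\begin{proof}
Define an algebra map $\theta\colon\bH(C(X))\to A_n(X)\otimes\cO$ by $\theta(h(u))=h(U_u)$, for $h\in H$ and $u$ $p$-reduced. This formula then holds for every necklace, because $h(u^{p^b})=(\psi_p^bh)(u)$. Hence $\theta$ is natural in $X$.

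For $h\in H$, the image of $\theta$ contains $h(U_{v^m})=(\psi_mh)(U_v)$. By~\eqref{eq:adams}, the elements $\psi_mw_{p^j}$ with $p\nmid m$ generate $\Lambda\otimes\cO$. So $\theta$ is surjective by Theorem~\ref{invariants}(a).

After tensoring with $\Q$, the source becomes the polynomial ring on the $g_{p^j}(u)$, with $u$ $p$-reduced. These elements are sent to the traces of the necklaces $u^{p^j}$, and each necklace occurs exactly once. The source is torsion-free, so $\theta$ is injective in degrees at most $n$ by Theorem~\ref{invariants}(b).
\end{proof}

\section{The complex of necklaces}\label{neck}

Our aim in this section is to find the homotopy type of the simplicial weighted module $C(\mathbf X)$.

Reading the labels sends a necklace in $\mathbf X_q^\circ$ to a necklace in $E$. For a $p$-reduced necklace $u$ in $E$, let $C^u$ be the span of the necklaces lying over $u,u^p,u^{p^2},\dots$. Then
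\begin{equation}\label{eq:Cu}
C(\mathbf X)=\bigoplus_{u\ p\text{-reduced}}C^u
\end{equation}
as simplicial weighted modules. Fix $u$, and put $L=|u|$ and $m=d(u)$, so that $p\nmid m$. We say that elements of weight $p^a\wt(u)$ have \emph{level} $a$.

The part of $C^u$ of level $a$ is the module of reduced chains, with coefficients in $\cO$, on
\[
Z_a=(S^2)^{\wedge Lp^a}/C_{mp^a}.
\]
Geometrically $Z_a=V_a^+/C_{mp^a}$. Here $V_a=\C^{Lp^a}$, the sign $+$ denotes one-point compactification, and the group acts faithfully by cyclic shifts of the coordinates. The operator $\psi$ comes from the diagonal embedding $V_{a-1}\subset V_a$, whose image is the fixed space of the subgroup of order $p$. Thus $Z_{a-1}\subset Z_a$. Let $Z_{-1}$ be a point.

\begin{lemma}\label{lens}
We have $\rH_*(Z_0;\cO)=\cO$, concentrated in degree $2L$. For $a\ge1$,
\[
H_i(Z_a,Z_{a-1};\cO)\cong
\begin{cases}
\cO,& i=2Lp^{a-1}+1\text{ or }i=2Lp^a,\\
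\Z/p^a,& i\text{ even and }2Lp^{a-1}<i<2Lp^a,\\
0,&\text{otherwise.}
\end{cases}
\]
In degree $2Lp^{a-1}+1$ a generator is given by a half-space in $V_a$ with boundary $V_{a-1}$.
\end{lemma}
\begin{proof}
Write $C_{mp^a}=C_m\times C_{p^a}$. The centralizer of $C_{p^a}$ in the unitary group of $V_a$ is connected, contains $C_m$ and preserves $V_{a-1}$. So $C_m$ acts trivially on the homology of the quotients by $C_{p^a}$. As $m$ is invertible in $\cO$, we may ignore $C_m$. This settles the case $a=0$.

Let $a\ge1$, and let $V'$ be the orthogonal complement of $V_{a-1}$ in $V_a$. The group $C_{p^a}$ acts freely on the unit sphere $S(V')$. The quotient $\mathcal L$ is a lens space of dimension $2Lp^a-2Lp^{a-1}-1$. Since $V_a\setminus V_{a-1}=V_{a-1}\times\mathbb R_{>0}\times S(V')$, the space $(V_a^+/V_{a-1}^+)/C_{p^a}$ is the Thom space of an oriented bundle of rank $2Lp^{a-1}+1$ over $\mathcal L$, whose fibres are the half-spaces. Now $H_j(\mathcal L;\cO)$ is $\cO$ in the bottom and top degrees, is $\Z/p^a$ in the odd degrees between them, and vanishes otherwise. The Thom isomorphism gives the result.
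\end{proof}

For $i\ge2L$ let $a(i)$ be the least $a\ge0$ with $i\le2Lp^a$. Let $c_i$ be a symbol of homological degree $i$ and level $a(i)$. For $t\ge L$ define a two-term complex of weighted modules
\[
P_{u,t}=\bigl(\cD c_{2t+1}\to\cD c_{2t}\bigr),\qquad
\partial c_{2t+1}=p^{a(2t)}\,\psi^{\,a(2t+1)-a(2t)}c_{2t}.
\]

\begin{proposition}\label{split}
The normalized complex of $C^u$ is homotopy equivalent, as a complex of weighted modules, to $\bigoplus_{t\ge L}P_{u,t}$.
\end{proposition}
\begin{proof}
The normalized complex is free over $\cD$ on the non-degenerate $p$-reduced necklaces, and there are finitely many of these in each level. An entry of the differential that is a unit connects two generators of the same level. Cancelling such entries, one level at a time, we obtain a homotopy equivalent complex $T$ whose differential has entries in the ideal $(p,\psi)$.

Write $T_{[a]}$ for the part of level $a$. Then $T_{[a]}$ computes the reduced homology of $Z_a$, and $T_{[a]}/\psi T_{[a-1]}$ computes that of the pair $(Z_a,Z_{a-1})$. So the generators of $T$ of level $a$ are counted by $H_*(Z_a,Z_{a-1};\mathbb F_p)$. By Lemma~\ref{lens}, $T$ has exactly one generator $c_i$ in each degree $i\ge2L$, its level is $a(i)$, and there are no others. Therefore
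\[
\partial c_{i+1}=\gamma_i\,\psi^{\,a(i+1)-a(i)}c_i\qquad\text{for some }\gamma_i\in\cO .
\]

Suppose $a(i+1)=a(i)=a$. Then $\gamma_i$ is an entry of the differential of $T_{[a]}/\psi T_{[a-1]}$, which has rank at most one in each degree. Lemma~\ref{lens} forces $\gamma_i=0$ for odd $i$, and $\gamma_i\in p^a\cO^\times$ for even $i$. This covers all odd $i$.

It remains to treat $i=2Lp^a$. Here $\gamma_i$ is the coefficient of the connecting map
\[
\cO\cong H_{i+1}(Z_{a+1},Z_a;\cO)\longrightarrow\rH_i(Z_a;\cO)\cong\cO .
\]
By Lemma~\ref{lens}, this map sends a generator to the image of the fundamental class of $V_a^+$. The group $C_{mp^a}$ preserves the orientation and permutes the top simplices freely. So this image is $mp^a$ times a cycle with coefficients $\pm1$, and again $\gamma_i\in p^a\cO^\times$. Rescaling the $c_{2t+1}$ by units completes the proof.
\end{proof}

\section{Linearization and the main theorem}\label{mainsec}

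The differential of $P_{u,t}$ induces a non-linear map of polynomial rings. We show that only its linear part matters, and then assemble the answer.

\begin{lemma}\label{linear}
Let $P=(F_1\to F_0)$ be a complex of weighted modules in degrees $s+1$ and $s$, with $s\ge1$. Then $\bH(\DK P)\cong\Sym(\DK\,Q(P))$ as simplicial algebras graded by weights.
\end{lemma}
\begin{proof}
Let $D$ be the quotient of $\Delta^{s+1}$ by the union of its faces $1,\dots,s+1$. The remaining face gives a copy of $S^s=\Delta^s/\partial\Delta^s$ in $D$, and $\DK P$ is the pushout of
\[
F_1\otimes\rZ[D]\longleftarrow F_1\otimes\rZ[S^s]\longrightarrow F_0\otimes\rZ[S^s].
\]
Identify $Q(F_i)$ with the span of a set of homogeneous polynomial generators of $\bH(F_i)$. For a pointed simplicial set $Y$, the algebra $\bH(F_i\otimes\rZ[Y])$ is in each degree a tensor power of $\bH(F_i)$. Its simplicial operators use only the unit, the product and the augmentation. Hence it equals $\Sym(Q(F_i)\otimes\rZ[Y])$.

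Put $B=\Sym(Q(F_0)\otimes\rZ[S^s])$, so that $B_s=\bH(F_0)$. Let $\varphi\colon\bH(F_1)\to\bH(F_0)$ be the map induced by the differential. By the pushout description, $\bH(\DK P)$ is the simplicial $B$-algebra $B(\varphi)$ freely generated by elements $\xi_x$ of degree $s+1$, one for each polynomial generator $x$ of $\bH(F_1)$, subject to
\[
d_0\xi_x=\varphi(x),\qquad d_j\xi_x=0\quad(j\ge1).
\]
Likewise $\Sym(\DK\,Q(P))=B(\varphi')$, with generators $\xi'_x$, where $\varphi'(x)$ is the linear part of $\varphi(x)$.

Let $y,z$ lie in the augmentation ideal of $B_s$. All their faces vanish. So the element $\eta=s_0y\cdot(s_0z-s_1z)$ of $B_{s+1}$, where $s_0,s_1$ are the degeneracies, satisfies $d_0\eta=yz$ and $d_j\eta=0$ for $j\ge1$. Now $\varphi(x)-\varphi'(x)$ is a sum of such products $yz$. Hence there is $\eta_x\in B_{s+1}$, of the same weight as $x$, with
\[
d_0\eta_x=\varphi(x)-\varphi'(x),\qquad d_j\eta_x=0\quad(j\ge1).
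\]
The rule $\xi_x\mapsto\xi'_x+\eta_x$ defines a map of $B$-algebras $B(\varphi)\to B(\varphi')$, with inverse $\xi'_x\mapsto\xi_x-\eta_x$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a commutative ring, $n\ge r$, and $\alpha$ a weight with $|\alpha|=r$. Then for all $i$ there is an isomorphism of $R$-modules
\[
\HH^i\bigl(S_R(n,r),\Gamma^\alpha M\otimes R\bigr)\cong\rH_{2r-i}\bigl(Y(\alpha);R\bigr).
\]
In particular, $\HH^i(S_R(n,r))$ is given by~\eqref{eq:intro}.
\end{theorem}
\begin{proof}
Fix a prime $p$. By Proposition~\ref{wittmodel}, $A_n(\mathbf X)_\alpha\otimes\cO$ is the component of weight $\alpha$ of $\bH(C(\mathbf X))$. By~\eqref{eq:Cu}, Proposition~\ref{split} and Lemma~\ref{linear}, there is a weight-preserving homotopy equivalence
\begin{equation}\label{eq:chain}
\bH(C(\mathbf X))\simeq\bigotimes_{u,t}\bH(\DK P_{u,t})\cong\Sym\Bigl(\DK\bigoplus_{u,t}Q(P_{u,t})\Bigr).
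\end{equation}

Fix $u$ and $b\ge0$, and put $L=|u|$ and $v=u^{p^b}$. Consider the part of level $b$ of $\bigoplus_tQ(P_{u,t})$. It has weight $\wt(v)$, and its basis consists of the $w_{p^{b-a(i)}}(c_i)$ with $2L\le i\le2|v|$. The element of degree $2|v|$ spans a direct summand. For $L\le t<|v|$, formula~\eqref{eq:Q} shows that the differential from degree $2t+1$ to degree $2t$ is multiplication by $p^{a(2t+1)}$. By~\eqref{eq:cp},
\[
a(2t+1)=\#\{\,j\ge0\mid Lp^j\le t\,\}=c_p(v,t).
\]
For $t<L$, the same formula~\eqref{eq:cp} shows that $\nu(v,t)$ is a unit in $\cO$. So this complex is homotopy equivalent to the reduced chain complex of $Y_v$ with coefficients in $\cO$.

As $u$ and $b$ vary, $v$ runs once through all necklaces in $E$. From~\eqref{eq:chain} and~\eqref{eq:symY} we get
\[
\pi_q\bigl(A_n(\mathbf X)_\alpha\bigr)\otimes\Z_{(p)}\cong\rH_q(Y(\alpha);\Z)\otimes\Z_{(p)} .
\]
This holds for every $p$ and the groups are finitely generated. Hence $\pi_q(A_n(\mathbf X)_\alpha)\cong\rH_q(Y(\alpha);\Z)$. Chain complexes of free abelian groups with isomorphic homology are homotopy equivalent, so the isomorphism persists with coefficients in $R$. Now apply Corollary~\ref{reduction}. For the last assertion take $E$ with one element, so that $\Gamma^\alpha M=S$.
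\end{proof}

\begin{example}\label{small}
The reduced homology of $Y_1,\dots,Y_4$ is $\Z$ in the top degree $2d$, together with $\Z/2$ in degree $2$ for $Y_2$; $\Z/3$ in degrees $2$ and $4$ for $Y_3$; and $\Z/2$, $\Z/4$, $\Z/4$ in degrees $2$, $4$, $6$ for $Y_4$. We also have $\SP^mS^2=S^{2m}$. The space $\SP^2S^4$ has $\Z/2$ in degree $6$ and $\Z$ in degree $8$, and $\SP^2(S^2\cup_2e^3)$ has $\Z/4$ in degree $4$ and $\Z/2$ in degree $5$. This gives the following groups $\HH^i(S_\Z(n,r))$ for $n\ge r$.
\[
\begin{array}{c|ccccccc}
r\backslash i&0&1&2&3&4&5&6\\\hline
2&\Z^2&0&\Z/2&0&0&0&0\\
3&\Z^3&0&\Z/6&0&\Z/3&0&0\\
4&\Z^5&0&(\Z/2)^3\oplus\Z/12&\Z/2&\Z/4\oplus\Z/12&0&\Z/2
\end{array}
\]
\end{example}

\section{Fields and blocks}\label{fields}

From now on $\K$ has characteristic $p>0$. In this section we turn Theorem~\ref{main} into a generating function. For $j\ge2$ put
\[
\Pi_j(y,z)=\sum_{m,q\ge0}\dim\rH_q(\SP^mS^j;\K)\,y^mz^q .
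\]
This series is the explicit product~\eqref{eq:cartan} of the appendix. For a necklace $v=u^{p^b}$ with $u$ $p$-reduced, write $\ell(v)=|u|$. By~\eqref{eq:cp}, $p$ divides $\nu(v,t)$ exactly when $t\ge\ell(v)$. So $Y_v$ has the same homology over $\K$ as the wedge of the spheres $S^j$ with $2\ell(v)\le j\le2|v|$, one of each dimension. Hence $\rZ[Y_v]\otimes\K$ is homotopy equivalent to $\bigoplus_j\rZ[S^j]\otimes\K$. Since $\Sym$ takes sums to tensor products, Theorem~\ref{main} and~\eqref{eq:symY} give
\begin{multline}\label{eq:multi}
\sum_{\alpha,i}\dim\HH^i\bigl(S_\K(n,|\alpha|),\Gamma^\alpha\gl_n\bigr)\,\mathbf x^\alpha z^i\\
=\prod_v\ \prod_{j=2\ell(v)}^{2|v|}\Pi_j\bigl(\mathbf x^{\wt(v)}z^{2|v|},z^{-1}\bigr).
\end{multline}
Here $\mathbf x=(x_e)_{e\in E}$, and in each term $n$ is any integer with $n\ge|\alpha|$. For $E$ with one element this reads as follows.

\begin{theorem}\label{series}
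Let $d'$ denote the largest divisor of $d$ that is prime to $p$. For $n\ge r$, the dimension of $\HH^i(S_\K(n,r))$ is the coefficient of $x^rz^i$ in
\[
\Phi(x,z)=\prod_{d\ge1}\ \prod_{j=2d'}^{2d}\Pi_j\bigl(x^dz^{2d},z^{-1}\bigr).
\]
\end{theorem}

For $n\ge r$, the blocks of $S_\K(n,r)$ are indexed by the $p$-cores $\kappa$ of partitions of $r$~\cite{donkin87}. The number $w=(r-|\kappa|)/p$ is the \emph{$p$-weight} of the block. Blocks of the same $p$-weight are derived equivalent, even for different $r$~\cite[\S7.6]{cr}. So they have the same Hochschild cohomology~\cite{rickard}. Denote its Poincar\'e polynomial by $h_w(z)$.

\begin{corollary}\label{blocks}
We have
\[
\sum_{w\ge0}h_w(z)\,x^{pw}=\Phi(x,z)\prod_{j\ge1}\frac{1-x^j}{(1-x^{pj})^p}.
\]
\end{corollary}
\begin{proof}
Summing over blocks gives $\Phi(x,z)=\sum_\kappa x^{|\kappa|}\cdot\sum_wh_w(z)x^{pw}$. The generating function of the $p$-cores is $\prod_j(1-x^{pj})^p/(1-x^j)$.
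\end{proof}

\begin{remark}
The corollary gives $h_1(z)=p+z+z^2+\dots+z^{2p-2}$, in agreement with~\cite{px}. For $p=2$ it gives
\[
h_2(z)=5+4z+5z^2+3z^3+2z^4+z^5+z^6 .
\]
The degree $6$ of this polynomial is the global dimension of $S_\K(4,4)$ found in~\cite{totaro}.
\end{remark}

\section{Frobenius twists}\label{twists}

We finish with the twisted adjoint representation. Let $s\ge0$ and $E=\{0,1,\dots,p^s-1\}$. For a weight $\alpha$ put $\sigma(\alpha)=\sum_ee\,\alpha_e$. For a necklace $v$ put $\sigma(v)=\sigma(\wt(v))$, the sum of its letters.

We use the untwisting theorem for bifunctor cohomology of Cha\l upnik~\cite{chalupnik} and Touz\'e~\cite{touze13}. Together with the comparison of bifunctor cohomology and rational cohomology in~\cite{ff}, it gives, for $n\ge rp^s$,
\begin{equation}\label{eq:untwist}
H^i\bigl(\GL_n,\Gamma^r(\gl_n^{(s)})\bigr)\cong\bigoplus_{|\alpha|=r}H^{i-2\sigma(\alpha)}\bigl(\GL_n,\Gamma^\alpha\gl_n\bigr).
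\end{equation}

\begin{theorem}\label{twisted}
For $n\ge rp^s$, the dimension of $H^i(\GL_n,\Gamma^r(\gl_n^{(s)}))$ is the coefficient of $x^rz^i$ in
\[
\prod_v\ \prod_{j=2\ell(v)}^{2|v|}\Pi_j\bigl(x^{|v|}z^{2|v|+2\sigma(v)},z^{-1}\bigr),
\]
where $v$ runs over all necklaces in $\{0,1,\dots,p^s-1\}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{compare}, the summands in~\eqref{eq:untwist} are the groups counted in~\eqref{eq:multi}. Substitute $x_e=xz^{2e}$ there.
\end{proof}

\appendix
\section{Appendix}

We record the classical formula for the series $\Pi_j$, $j\ge2$. Let $\mathcal A_j$ be the set of sequences $I=(\varepsilon_1,s_1,\dots,\varepsilon_k,s_k)$ with $k\ge0$, $\varepsilon_i\in\{0,1\}$ and $s_i\ge1$, such that
\[
s_i\ge ps_{i+1}+\varepsilon_{i+1}\quad(1\le i<k),\qquad
2s_1<j+\sum_{i=2}^k\bigl(2(p-1)s_i+\varepsilon_i\bigr).
\]
The empty sequence belongs to $\mathcal A_j$. Put $k(I)=k$ and $\delta(I)=j+\sum_{i=1}^k\bigl(2(p-1)s_i+\varepsilon_i\bigr)$. Then
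\begin{equation}\label{eq:cartan}
\Pi_j(y,z)=\prod_{\substack{I\in\mathcal A_j\\ \delta(I)\text{ odd}}}\bigl(1+y^{p^{k(I)}}z^{\delta(I)}\bigr)\prod_{\substack{I\in\mathcal A_j\\ \delta(I)\text{ even}}}\bigl(1-y^{p^{k(I)}}z^{\delta(I)}\bigr)^{-1}.
\end{equation}
Indeed, $\bigoplus_m\rH_*(\SP^mS^j;\K)$ is the homology of the Eilenberg--Mac\,Lane space $K(\Z,j)$, computed by Cartan~\cite{cartan}. For the grading by $m$ see Nakaoka~\cite{nakaoka} and Milgram~\cite{milgram}. For odd $p$, the cohomology is the free graded commutative algebra on the classes $\beta^{\varepsilon_1}P^{s_1}\cdots\beta^{\varepsilon_k}P^{s_k}\iota$ with $I\in\mathcal A_j$, and such a class counts in $m=p^k$.

For $p=2$, the cohomology is the polynomial algebra on the admissible monomials $\mathrm{Sq}^{2s_1+\varepsilon_1}\cdots\mathrm{Sq}^{2s_k+\varepsilon_k}\iota$ of excess less than $j$ with $s_k\ge1$, and such a class counts in $m=2^k$. The set $\mathcal A_j$ then indexes these generators together with the squares of those of odd degree. The identity $(1-y)^{-1}=(1+y)(1-y^2)^{-1}$ gives~\eqref{eq:cartan} in this case too.

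\begin{thebibliography}{99}
\bibitem{akin} K.~Akin, \emph{Extensions of symmetric tensors by alternating tensors}, J. Algebra 121 (1989).
\bibitem{abw} K.~Akin, D.~Buchsbaum and J.~Weyman, \emph{Schur functors and Schur complexes}, Adv. Math. 44 (1982).
\bibitem{br} Yu.~Berest and A.~Ramadoss, \emph{Stable representation homology and Koszul duality}, J. Reine Angew. Math. 715 (2016).
\bibitem{cartan} H.~Cartan, \emph{Alg\`ebres d'Eilenberg--Mac\,Lane et homotopie}, S\'eminaire Henri Cartan 7 (1954/55).
\bibitem{chalupnik} M.~Cha\l upnik, \emph{Derived Kan extension for strict polynomial functors}, Int. Math. Res. Not. (2015).
\bibitem{cr} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. 167 (2008).
\bibitem{px} J.~A.~de la Pe\~na and C.~Xi, \emph{Hochschild cohomology of algebras with homological ideals}, Tsukuba J. Math. 30 (2006).
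\bibitem{dold} A.~Dold, \emph{Homology of symmetric products and other functors of complexes}, Ann. of Math. 68 (1958).
\bibitem{donkin87} S.~Donkin, \emph{On Schur algebras and related algebras II}, J. Algebra 111 (1987).
\bibitem{donkin92} S.~Donkin, \emph{Invariants of several matrices}, Invent. Math. 110 (1992).
\bibitem{dknp} E.~Dotto, A.~Krause, T.~Nikolaus and I.~Patchkoria, \emph{Witt vectors with coefficients and characteristic polynomials over non-commutative rings}, Compos. Math. 158 (2022).
\bibitem{fm} M.~Fang and H.~Miyachi, \emph{Hochschild cohomology and dominant dimension}, Trans. Amer. Math. Soc. 371 (2019).
\bibitem{ff} V.~Franjou and E.~M.~Friedlander, \emph{Cohomology of bifunctors}, Proc. London Math. Soc. 97 (2008).
\bibitem{green} J.~A.~Green, \emph{Polynomial representations of $\GL_n$}, Lecture Notes in Math. 830, Springer, 1980.
\bibitem{hazewinkel} M.~Hazewinkel, \emph{Witt vectors. Part 1}, Handbook of Algebra, vol.~6, Elsevier, 2009.
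\bibitem{illusie} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.
\bibitem{jantzen} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{kaledin} D.~Kaledin, \emph{Witt vectors as a polynomial functor}, Selecta Math. 24 (2018).
\bibitem{mt} V.~Miemietz and W.~Turner, \emph{Hochschild cohomology of polynomial representations of $\GL_2$}, Doc. Math. 23 (2018).
\bibitem{milgram} R.~J.~Milgram, \emph{The homology of symmetric products}, Trans. Amer. Math. Soc. 138 (1969).
\bibitem{nakaoka} M.~Nakaoka, \emph{Cohomology mod $p$ of symmetric products of spheres I, II}, J. Inst. Polytech. Osaka City Univ. 9 (1958), 10 (1959).
\bibitem{procesi} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976).
\bibitem{razmyslov} Yu.~P.~Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero}, Math. USSR Izv. 8 (1974).
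\bibitem{rickard} J.~Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. 43 (1991).
\bibitem{sy} A.~P.~Santana and I.~Yudin, \emph{Characteristic-free resolutions of Weyl and Specht modules}, arXiv:1104.1959.
\bibitem{totaro} B.~Totaro, \emph{Projective resolutions of representations of $\GL(n)$}, J. Reine Angew. Math. 482 (1997).
\bibitem{touze07} A.~Touz\'e, \emph{Cohomologie du groupe lin\'eaire \`a coefficients dans les polyn\^omes de matrices}, C. R. Math. Acad. Sci. Paris 345 (2007).
\bibitem{touze10} A.~Touz\'e, \emph{Universal classes for algebraic groups}, Duke Math. J. 151 (2010).
\bibitem{touze13} A.~Touz\'e, \emph{A construction of the universal classes for algebraic groups with the twisting spectral sequence}, Transform. Groups 18 (2013).
\bibitem{touze14} A.~Touz\'e, \emph{Bar complexes and extensions of classical exponential functors}, Ann. Inst. Fourier 64 (2014).
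\bibitem{tvdk} A.~Touz\'e and W.~van der Kallen, \emph{Bifunctor cohomology and cohomological finite generation for reductive groups}, Duke Math. J. 151 (2010).
\end{thebibliography}

\end{document}
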